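\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
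\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soft}{\operatorname{Soft}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Noncommuting soft symmetries]{Noncommuting symmetries of modular tensor categories\\ that fix every simple object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braided autoequivalence of a modular tensor category is called soft if it fixes every simple object. To our knowledge it has been open whether soft autoequivalences always commute. We show that they do not. For every odd prime $p$ and every $r\ge1$ we construct a Dijkgraaf--Witten category whose group of soft autoequivalences contains the Heisenberg group of order $p^{2r+1}$. The symmetries become inner on each abelian subgroup of the gauge group, while their commutator is detected by a surface relation of genus two. We also solve the corresponding problem for Lie algebras over algebraically closed fields: over every field, almost inner derivations need not commute modulo inner ones.
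\end{abstract}

\maketitle

\tableofcontents

%======================================================================
\section{Introduction and the result}
%======================================================================

Burnside asserted that the group $\Out_c(G)$ of class-preserving outer automorphisms of a finite group is abelian~\cite[Note~B]{Bu}, and Sah found counterexamples~\cite{Sah}. This group has a counterpart for every braided fusion category $\cC$. Let $\Aut^{\mathrm{br}}(\cC)$ be the group of isomorphism classes of braided autoequivalences, and let $\Soft(\cC)$ be the kernel of its action on the isomorphism classes of simple objects. Then $\Soft(\Rep G)=\Out_c(G)$, so Sah's groups give nonabelian examples among symmetric categories; see also~\cite{GK}.

For modular $\cC$, the group $\Soft(\cC)$ consists of the symmetries of a topological order that permute no anyons. Davydov~\cite{Da} showed that it can be nontrivial. He described it for $\cZ(\Vect_G)$ in terms of the Bogomolov multiplier and of the automorphisms of $G$ that preserve the conjugacy class of every commuting pair. Kobayashi and Barkeshli~\cite{KB} realized such symmetries by defects that act trivially on the torus and nontrivially in higher genus. The related phenomenon of inequivalent algebras on the same object is studied in~\cite{GSW}. Sah's theorem does not decide whether $\Soft(\cC)$ is abelian for modular $\cC$, because an automorphism that preserves the classes of elements may move the classes of commuting pairs. We know of no earlier nonabelian example.

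We prove that Burnside's assertion fails for modular categories too. Write $H_{p,r}$ for the Heisenberg group, that is, the extraspecial group of order $p^{2r+1}$ and exponent $p$.

\begin{maintheorem}
Let $p$ be an odd prime and $r\ge1$. There are a finite group $G$ of class two and exponent $p$, a cocycle $\omega\in Z^3(G,\CC^\times)$, and a homomorphism
\[
\Phi:H_{p,r}\longrightarrow\Aut^{\mathrm{br}}(\cC_{p,r}),\qquad \cC_{p,r}:=\cZ(\Vect_G^\omega),
\]
with the following properties.
\begin{enumerate}[(A)]
\item Every autoequivalence in the image of $\Phi$ fixes every simple object up to isomorphism.
\item $\Phi$ is injective.
\end{enumerate}
In particular, $\Soft(\cC_{p,r})$ is not abelian.
\end{maintheorem}

\begin{corollary}\label{cor:all}
Every finite group of nilpotency class at most two and odd squarefree exponent embeds in $\Soft(\cC)$ for some unitary modular category $\cC$.
\end{corollary}

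The same question arises for a Lie algebra $\fg$. A derivation $D$ is \emph{almost inner} if $Dx\in[\fg,x]$ for all $x\in\fg$~\cite{GW}. The almost inner derivations modulo the inner ones form the Tate--Shafarevich algebra $\Sha(\fg)$. Kunyavski\u{\i} and Ostapenko~\cite{KO} asked whether it can be nonabelian, and Dietrich and de Graaf~\cite{DG} gave an example over a finite field, based on Sah's groups. We know of no earlier example over an algebraically closed field. Theorem~\ref{thm:lie} gives examples over every field, including $\CC$.

\subsection{The family of categories}\label{subsec:family}
Until Section~\ref{sec:lie}, all vector spaces other than objects of categories are finite-dimensional over $\Fp$, and $\zeta=e^{2\pi i/p}$. Let $T=\Fp^4$ with basis $\be_1,\dots,\be_4$. Let $L=\Lambda^2T^*$ be the space of alternating forms on $T$, and put
\[
\varpi:=\be_1\wedge\be_2+\be_3\wedge\be_4,\qquad N:=\Lambda^2T/\Fp\varpi,\qquad
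\varepsilon(\mu):=\mu(\be_1,\be_2)+\mu(\be_3,\be_4)\quad(\mu\in L).
\]
Write $L_0:=\ker\varepsilon$. Since $\varpi$ is not decomposable,
\begin{equation}\label{eq:indec}
t\wedge t'\in\Fp\varpi\quad\Longrightarrow\quad t,t'\text{ are linearly dependent.}
\end{equation}

Let $P$ be a space with a symmetric bilinear form $b$, possibly degenerate. For $f,f'\in\Hom(T,P)$ define $\{f,f'\}\in L$ by
\[
\{f,f'\}(t,t'):=b(ft,f't')-b(ft',f't).
\]
This bracket is alternating in $f,f'$.

\begin{definition}\label{def:admissible}
A pair of subspaces $X,K\subseteq\Hom(T,P)$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $\{X,K\}=0$ and $\{K,K\}\subseteq L_0$;
\item the form $\varepsilon\{\cdot,\cdot\}$ is nondegenerate on $X$;
\item for every $t\ne0$ the map $K\to P$, $u\mapsto ut$, is injective, and its image contains $Xt$.
\end{enumerate}
\end{definition}

Lemma~\ref{lem:pair} provides an admissible pair with $\dim X=2r$, which we fix. Conditions (a) and (b) give $X\cap K=0$. Put
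\begin{gather*}
A:=\{a\in\Hom(T,L_0): a(t)(t',t'')+a(t')(t'',t)+a(t'')(t,t')=0\text{ for all }t,t',t''\},\\
V:=T\oplus K\oplus A\ \subset\ W:=T\oplus X\oplus K\oplus A,\qquad
Y_0:=P\oplus L_0\oplus N\ \subset\ Y:=P\oplus L\oplus N.
\end{gather*}
We write elements of $W$ as $w=t+f+a$ with $f\in X\oplus K$, and decorate the components as we decorate $w$. Define an alternating bilinear map $c=(c_P,c_L,c_N):W\times W\to Y$ by
\begin{equation}\label{eq:c}
\begin{gathered}
c_P(w,w'):=ft'-f't,\qquad c_L(w,w'):=\{f,f'\}+a(t')-a'(t),\\
c_N(w,w'):=t\wedge t'+\Fp\varpi .
\end{gathered}
\end{equation}
Let $E$ be the set $W\times Y$ with the product
\[
(w,y)(w',y'):=\big(w+w',\ y+y'+\tfrac12c(w,w')\big).
\]
This is a group of class two and exponent $p$, in which the commutator of $(w,y)$ and $(w',y')$ is $(0,c(w,w'))$. By (a) we have $c(W,V)\subseteq Y_0$, so
\[
G:=V\times Y_0
\]
is a normal subgroup, with cosets $(w+V)\times(y+Y_0)$. By (b), $E/G\cong H_{p,r}$.

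For $y=(y_P,y_L,y_N)\in Y$ define an alternating form on $W$ by
\begin{equation}\label{eq:lambda}
\lambda_y(w,w'):=b\big(y_P,c_P(w,w')\big)+2\,y_L(t,t').
\end{equation}
Lemma~\ref{lem:cocycle} provides a function $\theta:W^3\to\Fp$ for which
\begin{equation}\label{eq:Omega}
\Omega(g_1,g_2,g_3):=\lambda_{y_1}(w_2,w_3)+\theta(w_1,w_2,w_3),\qquad g_i=(w_i,y_i),
\end{equation}
is a $3$-cocycle on $E$. We take $\omega:=\zeta^\Omega$, and use the same letter for its restrictions to subgroups. The homomorphism $\Phi$ is induced by conjugation in $\Vect_E^\omega$.

\subsection{Outline}

\paragraph{\textbf{Invariance of the simple objects.}}
An object of $\cC_{p,r}$ is determined by its restrictions to the abelian subgroups of $G$. By~\eqref{eq:indec}, the image of such a subgroup in $T$ lies in a line. On that line each element of $X$ agrees with an element of $K$, and an element of $A$ removes the remaining commutator. Hence every coset of $G$ in $E$ contains an element that centralizes the given subgroup. A parity argument shows that the cocycle contributes no phase. This gives (A).

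\smallskip
\paragraph{\textbf{Obstruction to commutativity.}}
A nontrivial central element of $E/G$ acts by a $2$-cocycle $\zeta^{\lambda_y}$ with $\varepsilon(y_L)\ne0$. The element $\varpi$ gives a surface relation of genus two in $G$, and this cocycle is nontrivial on it. Composing with an inner autoequivalence that fixes $G$ pointwise changes $y_L$ only by an element of $L_0$. This gives (B).

Section~\ref{sec:prelim} recalls the categorical facts that we use, and Section~\ref{sec:data} constructs the admissible pair and the cocycle. Sections~\ref{sec:soft} and~\ref{sec:obstruction} carry out the two steps above, and Section~\ref{sec:final} combines them. Section~\ref{sec:lie} treats Lie algebras and can be read independently.

%======================================================================
\section{Categorical conventions and conjugation functors}\label{sec:prelim}
%======================================================================

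\subsection{Pointed categories and their centers}
Let $G$ be a finite group and $\omega$ a normalized $3$-cocycle. We denote the simple objects of $\Vect_G^\omega$ by $\delta_g$. The center $\cZ(\Vect_G^\omega)$ is a unitary modular category. Its objects are graded spaces $Z=\bigoplus_gZ_g$ with a half-braiding. If $h$ commutes with $g$, the half-braiding with $\delta_h$ is an operator on $Z_g$, and we write $\chi_Z(g,h)$ for its trace. A tensor autoequivalence $\varphi$ of $\Vect_G^\omega$ induces a braided autoequivalence $\cZ(\varphi)$ of the center.

\begin{proposition}\label{prop:standard}
\begin{enumerate}[(i)]
\item An object $Z$ of $\cZ(\Vect_G^\omega)$ is determined up to isomorphism by the numbers $\chi_Z(g,h)$.
\item $\cZ(\varphi)$ is trivial in $\Aut^{\mathrm{br}}(\cZ(\Vect_G^\omega))$ if and only if $\varphi$ is monoidally isomorphic to conjugation by some $\delta_g$.
\end{enumerate}
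\end{proposition}

Both statements are standard. For (i), an object is determined by the projective representations $Z_g$ of the centralizers $C_G(g)$, whose multipliers depend only on $\omega$ and $g$~\cite{DPR}. For (ii), by~\cite[Theorem~1.1]{ENO} the autoequivalence $\cZ(\varphi)$ is trivial exactly when the regular bimodule category twisted by $\varphi$ is equivalent to the regular one. An equivalence of the underlying one-sided module categories is multiplication by an invertible object, and it extends to a bimodule equivalence exactly when $\varphi$ is the corresponding conjugation. See also~\cite[\S6]{NR}.

\subsection{Conjugation}\label{subsec:conj}
Suppose that $G$ is normal in $E$ and that $\omega=\zeta^\Omega$ for a normalized cocycle $\Omega:E^3\to\Fp$. For $e\in E$, the tensor autoequivalence $\Ad_e=\delta_e\otimes(-)\otimes\delta_e^*$ of $\Vect_E^\omega$ preserves $\Vect_G^\omega$. By Proposition~\ref{prop:standard}(ii) we obtain a homomorphism
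\[
\Phi:E/G\longrightarrow\Aut^{\mathrm{br}}(\cZ(\Vect_G^\omega)),\qquad eG\longmapsto\cZ(\Ad_e).
\]

If $e$ centralizes a subgroup $B\le E$, then
\[
\iota_e\Omega(g,h):=\Omega(e,g,h)-\Omega(g,e,h)+\Omega(g,h,e)
\]
is a $2$-cocycle on $B$~\cite{DPR}. A monoidal isomorphism between $\Ad_e$ and the identity of $\Vect_B^\omega$ is the same as a half-braiding of $\delta_e$ with $\Vect_B^\omega$. It therefore exists if and only if $\zeta^{\iota_e\Omega}$ is trivial in $H^2(B,\CC^\times)$.

For pairwise commuting elements put
\[
\Alt\Omega(g_1,g_2,g_3):=\sum_{\sigma\in S_3}\sgn(\sigma)\,\Omega(g_{\sigma(1)},g_{\sigma(2)},g_{\sigma(3)})
=\iota_{g_1}\Omega(g_2,g_3)-\iota_{g_1}\Omega(g_3,g_2).
\]
On an abelian group the last expression is the commutator form of a $2$-cocycle. It is thus additive in $g_2$ and $g_3$, and by antisymmetry $\Alt\Omega$ is additive in all three variables.

\subsection{A criterion for softness}
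We compare objects by restricting their half-braidings to abelian subgroups of rank at most two. For abelian gauge groups, Luo and Tian~\cite[\S4]{LT} use such restrictions to compare link invariants.

\begin{lemma}\label{lem:criterion}
Let $e\in E$. Suppose that for every abelian subgroup $B\le G$ there is an element $e_B\in eG$ that centralizes $B$ and satisfies $\Alt\Omega(e_B,g,h)=0$ for all $g,h\in B$. Then $\Phi(eG)$ is soft.
\end{lemma}

\begin{proof}
Let $g,h\in G$ commute and put $B=\langle g,h\rangle$. For an object $Z$ of the center, let $\Res_BZ$ be $\bigoplus_{x\in B}Z_x$ with the half-braiding restricted to $\Vect_B^\omega$. This is an object of $\cZ(\Vect_B^\omega)$, and its isomorphism class determines $\chi_Z(g,h)$.

Represent $\Phi(eG)$ by $\cZ(\Ad_{e_B})$. The cocycle $\zeta^{\iota_{e_B}\Omega}$ is symmetric on the abelian group $B$, so it is trivial in $H^2(B,\CC^\times)$. Hence the restriction $\psi$ of $\Ad_{e_B}$ to $\Vect_B^\omega$ is monoidally isomorphic to the identity, and
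\[
\Res_B\big(\cZ(\Ad_{e_B})Z\big)\cong\cZ(\psi)(\Res_BZ)\cong\Res_BZ .
\]
Thus $Z$ and $\Phi(eG)Z$ have the same trace at every commuting pair. Proposition~\ref{prop:standard}(i) finishes the proof.
\end{proof}

%======================================================================
\section{The bilinear data and the cocycle}\label{sec:data}
%======================================================================

We use the convention $(\xi\wedge\xi')(t,t')=\xi(t)\xi'(t')-\xi(t')\xi'(t)$, and give $T^*$ the symplectic form $(\xi,\xi')\mapsto\varepsilon(\xi\wedge\xi')$.

\begin{lemma}\label{lem:pair}
For every $r\ge1$ there is an admissible pair with $\dim X=2r$.
\end{lemma}

\begin{proof}
Let $\ell,m$ range over the lines of $T$, and put $Q:=T\oplus\bigoplus_\ell T/\ell$. Let $\pi_0:T\to Q$ be the inclusion of the first summand, and let $\pi_\ell:T\to Q$ be the projection onto $T/\ell$. Given an alternating form $\eta$ on $Q$ and maps $j,j':T\to Q$, put
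\[
\langle j,j'\rangle(t,t'):=\eta(jt,j't')-\eta(jt',j't).
\]
This element of $L$ is symmetric in $j,j'$. Fix $\gamma\in L$ with $\varepsilon(\gamma)=1$. We choose $\eta$ block by block so that
\begin{equation}\label{eq:blocks}
\langle\pi_0,\pi_0\rangle=\gamma,\qquad\langle\pi_0,\pi_\ell\rangle=-\gamma,\qquad\varepsilon\langle\pi_\ell,\pi_m\rangle=1
\quad\text{for all }\ell,m.
\end{equation}

On $T\times T$ take $\eta=\gamma/2$. For $\ell=\Fp t$, choose a symmetric form $S_\ell$ on $T$ with $S_\ell(\cdot,t)=\gamma(\cdot,t)/2$. Then $S_\ell-\gamma/2$ descends to $T\times T/\ell$, and we take it as the corresponding block.

Finally, consider an unordered pair of lines $\ell,m$, possibly equal. Their annihilators are three-dimensional subspaces of the four-dimensional symplectic space $T^*$, so they are not orthogonal to each other. Choose $\xi$ vanishing on $\ell$ and $\xi'$ vanishing on $m$ with $\varepsilon(\xi\wedge\xi')=1$. On $T/\ell\times T/m$ take $\eta=\xi\otimes\xi'$ if $\ell\ne m$, and $\eta=\frac12\xi\wedge\xi'$ if $\ell=m$. Antisymmetry determines the remaining blocks, and~\eqref{eq:blocks} holds.

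For $j_\ell:=\pi_0+\pi_\ell$ we obtain
\[
\langle\pi_0,j_\ell\rangle=0,\qquad\varepsilon\langle j_\ell,j_m\rangle=1-1-1+1=0.
\]
Let $(M,s)$ be a symplectic space of dimension $2r$, and put
\[
P:=M\otimes Q,\qquad b:=s\otimes\eta,\qquad X:=M\otimes\pi_0,\qquad K:=\bigoplus_\ell M\otimes j_\ell .
\]
The form $b$ is symmetric, and $\{x\otimes j,x'\otimes j'\}=s(x,x')\langle j,j'\rangle$. This proves (a) and (b).

For (c), let $t\neq0$ and $\ell=\Fp t$. Then $j_\ell t=\pi_0t$, so $Kt\supseteq Xt$. Suppose that $u=\sum_mx_m\otimes j_m$ kills $t$. The component of $ut$ in $M\otimes T/m$ gives $x_m=0$ for $m\ne\ell$. The component in $M\otimes T$ then gives $x_\ell=0$.
\end{proof}

\begin{lemma}\label{lem:A}
For every $t\ne0$, the map $A\to L_0$, $a\mapsto a(t)$, is surjective.
\end{lemma}

\begin{proof}
The space $A$ is the kernel of the wedge product $T^*\otimes L_0\to\Lambda^3T^*$. We claim that the wedge product is already surjective on $t^\perp\otimes L_0$, where $t^\perp\subset T^*$ is the annihilator of $t$.

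The target is spanned by the lines $\Lambda^3F$, where $F\subset T^*$ is a hyperplane. The symplectic form has a one-dimensional radical $\Fp\rho$ on $F$. Since $\dim(F\cap t^\perp)\ge2$, there is a basis $\xi,\rho,\xi'$ of $F$ with $\xi\in t^\perp$. Then $\rho\wedge\xi'\in L_0$, and $\xi\otimes(\rho\wedge\xi')$ maps to a generator of $\Lambda^3F$. This proves the claim.

Given $\mu\in L_0$, choose $a_0\in\Hom(T,L_0)$ with $a_0(t)=\mu$. Subtracting an element of $t^\perp\otimes L_0$ with the same wedge product gives an element of $A$ with the same value at $t$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
There is a normalized cochain $\theta:W^3\to\Fp$ such that
\begin{equation}\label{eq:even}
\theta(-w_1,-w_2,-w_3)=\theta(w_1,w_2,w_3)
\end{equation}
and such that~\eqref{eq:Omega} is a normalized $3$-cocycle on $E$.
\end{lemma}

\begin{proof}
Put $R(w_1,w_2,w_3,w_4):=\lambda_{c(w_1,w_2)}(w_3,w_4)$. Since $\lambda_y(w,w')$ is trilinear in $y,w,w'$, the coboundary of the first term of~\eqref{eq:Omega} is
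\[
\lambda_{y_1+y_2}(w_3,w_4)-\lambda_{y_1+y_2+c(w_1,w_2)/2}(w_3,w_4)=-\tfrac12R(w_1,w_2,w_3,w_4).
\]
We therefore need $\partial\theta=R/2$.

The function $R$ is multilinear, so it is a sum of cup products of four classes in $H^1(W,\Fp)$. These classes anticommute, and $p$ is odd. Hence the class of $R$ in $H^4(W,\Fp)$ vanishes if its image in $\Lambda^4W^*$ does, that is, if the alternating sum of $R$ over $S_4$ is zero. Put
\[
R_{ij,kl}:=b\big(c_P(w_i,w_j),c_P(w_k,w_l)\big)+c_L(w_i,w_j)(t_k,t_l)+c_L(w_k,w_l)(t_i,t_j).
\]
The alternating sum is $8\beta$, where $\beta:=R_{12,34}-R_{13,24}+R_{14,23}$.

As $\beta$ is alternating and multilinear, we may take each argument in one of $T$, $X\oplus K$ and $A$, in any convenient order. By~\eqref{eq:c}, the term involving $b$ vanishes unless two arguments lie in $T$ and two in $X\oplus K$. The terms involving $c_L$ vanish unless the same is true, or three arguments lie in $T$ and one in $A$. In these two cases,
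\begin{align*}
\beta(f,f',t,t')&=\{f,f'\}(t,t')-b(ft,f't')+b(ft',f't)=0,\\
\beta(a,t,t',t'')&=a(t)(t',t'')-a(t')(t,t'')+a(t'')(t,t')=0.
\end{align*}
So $R/2$ is the coboundary of a normalized cochain $\theta$. Since $R$ is invariant under $w\mapsto-w$, averaging $\theta$ over this involution gives~\eqref{eq:even}.
\end{proof}

%======================================================================
\section{Invariance of the simple objects}\label{sec:soft}
%======================================================================

Call a subspace of $W$ \emph{isotropic} if $c$ vanishes on it. The image in $W$ of an abelian subgroup of $E$ is isotropic. By~\eqref{eq:indec}, the projection of an isotropic subspace to $T$ has dimension at most one.

\begin{lemma}\label{lem:centralize}
Let $S\subseteq V$ be isotropic and let $x\in X$. There is $w\in x+V$ with $c(w,S)=0$.
\end{lemma}

\begin{proof}
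If $S\subseteq K\oplus A$, we can take $w=x$, because $\{X,K\}=0$.

Otherwise $S=\Fp v\oplus S'$, where $v=t+k+a$ has $t\ne0$ and $S'\subseteq K\oplus A$. For $v'=k'+a'\in S'$ we have $0=c_P(v',v)=k't$. Condition (c) gives $k'=0$, so $S'\subseteq A$.

By (c) there is $u\in K$ with $ut=xt$. By (a) we have $\{u,k\}\in L_0$, so Lemma~\ref{lem:A} gives $a_0\in A$ with $a_0(t)=\{u,k\}$. Put $w:=x-u+a_0$. Then
\[
c_P(w,v)=xt-ut=0,\qquad c_L(w,v)=\{x,k\}-\{u,k\}+a_0(t)=0,\qquad c_N(w,v)=0.
\]
Since $w$ has no component in $T$, we also have $c(w,A)=0$. Hence $c(w,S)=0$.
\end{proof}

\begin{lemma}\label{lem:phase}
The function $\Alt\Omega$ vanishes on every triple of pairwise commuting elements of $E$.
\end{lemma}

\begin{proof}
The images of the three elements span an isotropic subspace $S\subseteq W$. On $S$ we have $c_P=0$, and the projection of $S$ to $T$ lies in a line. So every form $\lambda_y$ vanishes on $S$.

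On the abelian subgroup $S\times Y$, the cocycle $\Omega$ is therefore the inflation of $\theta|_{S^3}$. In particular $\theta|_{S^3}$ is a cocycle, and $\Alt\theta$ is trilinear on $S$. It changes sign when all three arguments are negated, but by~\eqref{eq:even} it is also unchanged. As $p$ is odd, it is zero.
\end{proof}

\begin{theorem}[Invariance of the simple objects]\label{thm:soft}
For every $e\in E$, the autoequivalence $\Phi(eG)$ is soft.
\end{theorem}

\begin{proof}
Write $eG=(x+V)\times(y+Y_0)$ with $x\in X$. Let $B\le G$ be abelian, with image $S$ in $V$, and let $w$ be as in Lemma~\ref{lem:centralize}. Then $e_B:=(w,y)$ lies in $eG$ and centralizes $B$. By Lemma~\ref{lem:phase}, the hypothesis of Lemma~\ref{lem:criterion} holds.
\end{proof}

%======================================================================
\section{The obstruction to commutativity}\label{sec:obstruction}
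%======================================================================

\begin{lemma}\label{lem:radical}
If $v\in V$ and $c(v,V)=0$, then $v=0$.
\end{lemma}

\begin{proof}
Write $v=t+k+a$. From $c_N(v,T)=0$ and~\eqref{eq:indec} we get $t=0$. Then $c(v,t')=(kt',a(t'),0)$ for every $t'\in T$, so $k=0$ and $a=0$.
\end{proof}

\begin{lemma}\label{lem:surface}
If $y\in Y\setminus Y_0$, then the inflation of $\zeta^{\lambda_y}$ from $V$ to $G$ is nontrivial in $H^2(G,\CC^\times)$.
\end{lemma}

\begin{proof}
Put $g_i:=(\be_i,0)\in G$. Since $\varpi$ is zero in $N$, we have $[g_1,g_2][g_3,g_4]=1$. Let $\widetilde V$ and $\widetilde G$ be the central extensions of $V$ and $G$ by $\CC^\times$ defined by the cocycle. For lifts $\tilde g_i\in\widetilde G$, the element
\[
z:=[\tilde g_1,\tilde g_2][\tilde g_3,\tilde g_4]\in\CC^\times
\]
does not depend on the lifts. It equals $1$ if the extension splits.

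We compute $z$ through the homomorphism $\widetilde G\to\widetilde V$, which is the identity on $\CC^\times$. In $\widetilde V$, lifts of $v$ and $v'$ have commutator $\zeta^{2\lambda_y(v,v')}$. On $T$ we have $\lambda_y=2y_L$. Hence $z=\zeta^{4\varepsilon(y_L)}\ne1$.
\end{proof}

\begin{theorem}[Obstruction to commutativity]\label{thm:central}
If $eG$ is a nontrivial central element of $E/G$, then $\Phi(eG)$ is nontrivial.
\end{theorem}

\begin{proof}
Suppose that $\Phi(eG)$ is trivial. By Proposition~\ref{prop:standard}(ii), we can choose the representative $e$ so that $\Ad_e$ is monoidally isomorphic to the identity of $\Vect_G^\omega$. Then $e$ centralizes $G$, and by Section~\ref{subsec:conj} the cocycle $\zeta^{\iota_e\Omega}$ is trivial in $H^2(G,\CC^\times)$.

Since $eG$ is central and nontrivial, $e=(v,y)$ with $v\in V$ and $y\notin Y_0$. Lemma~\ref{lem:radical} gives $v=0$. As $\theta$ is normalized, \eqref{eq:Omega} now gives, for $g,g'\in G$ with images $v_1,v_2\in V$,
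\[
\Omega(e,g,g')=\lambda_y(v_1,v_2),\qquad\Omega(g,e,g')=\Omega(g,g',e)=0.
\]
So $\iota_e\Omega$ is the inflation of $\lambda_y$, contrary to Lemma~\ref{lem:surface}.
\end{proof}

%======================================================================
\section{Completion of the proof}\label{sec:final}
%======================================================================

\begin{proof}[Proof of the Main Theorem]
Lemmas~\ref{lem:pair} and~\ref{lem:cocycle} show that the data of Section~\ref{subsec:family} exist, and Section~\ref{subsec:conj} defines $\Phi$ on $E/G\cong H_{p,r}$. Theorem~\ref{thm:soft} is (A). Every nontrivial normal subgroup of a finite $p$-group meets the center nontrivially, so Theorem~\ref{thm:central} gives (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Such a group is the product of its Sylow subgroups. A finite group of class at most two and exponent $p$ embeds in the product of its images under the irreducible complex representations. Each image has cyclic center, so it is either of order at most $p$ or a group $H_{p,r}$. The given group therefore embeds in a finite product of Heisenberg groups.

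For modular categories $\cC$ and $\cC'$, the natural map $\Soft(\cC)\times\Soft(\cC')\to\Soft(\cC\boxtimes\cC')$ is injective, as one sees by restricting to the factors. A Deligne product of categories $\cC_{p,r}$ thus has the required property.
\end{proof}

\begin{remark}
The groups of soft symmetries that we construct have class two. We do not know whether the nilpotency class of a $p$-subgroup of $\Soft(\cC)$ can be arbitrarily large.
\end{remark}

%======================================================================
\section{Almost inner derivations of Lie algebras}\label{sec:lie}
%======================================================================

Lemma~\ref{lem:pair} uses one summand for each line of $T$, so it needs a finite field. For Lie algebras over an arbitrary field we replace this list by a ring whose ideals form a chain. All Lie algebras below are finite-dimensional, and the notation of the earlier sections is no longer in force.

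\begin{theorem}\label{thm:lie}
Let $k$ be any field and let $\fn$ be a Lie algebra over $k$ of nilpotency class at most two. Then $\fn$ embeds in $\Sha(\fg)$ for some nilpotent Lie algebra $\fg$ of class three over $k$. In particular, there is a complex Lie algebra with nonabelian Tate--Shafarevich algebra.
\end{theorem}

Class three is the least possible. If $\fg$ has class two, an almost inner derivation maps $\fg$ into the center and kills the center, so any two of them compose to zero.

\subsection{The Lie algebra and its derivations}
Let $R=k[y]/(y^9)$, and let $\sigma$ be the automorphism with $\sigma(y)=y+y^2$. Let $\tau(f)$ be the coefficient of $y^8$ in $f$, and put $\pi(f):=(\tau(f),\tau(yf))\in Z:=k^2$. The ideals of $R$ are the $y^jR$, so
\begin{equation}\label{eq:chain}
\sigma(f)R=fR\quad\text{for all }f,\qquad\qquad\pi(fR)=Z\quad\text{for }f\notin y^8R.
\end{equation}

Fix $r\ge1$. Let $T$ and $C$ be copies of $R$, let $U$ and $P$ be copies of $R^r$, and put $A:=\Hom_k(T,C)$. Define $\fg=\fg_1\oplus\fg_2\oplus\fg_3$ by
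\[
\fg_1:=T\oplus U\oplus A,\qquad\fg_2:=P\oplus C\oplus\Lambda^2T,\qquad\fg_3:=Z.
\]
For $t,t'\in T$, $u,u'\in U$, $a\in A$, $q\in P$ and $c\in C$, put
\begin{align*}
[u,t]&:=(u_i\sigma(t))_i\in P,& [u,u']&:=\textstyle\sum_i\big(u_i\sigma(u'_i)-u'_i\sigma(u_i)\big)\in C,\\
[a,t]&:=a(t)\in C,& [t,t']&:=t\wedge t'\in\Lambda^2T,\\
[u,q]&:=\pi\big(\textstyle\sum_iu_i\sigma(q_i)\big),& [c,t]&:=\pi\big(c\,\sigma^2(t)\big),
\end{align*}
and $[a,t\wedge t']:=[a(t),t']-[a(t'),t]$. All brackets between summands that do not follow from these by antisymmetry are zero. The products twisted by $\sigma$ are an analogue, over a local ring, of Sah's construction over a finite field~\cite{Sah,DG}.

By the grading, the Jacobi identity has to be checked only on $\fg_1$. A nonzero double bracket occurs only for triples of the types $(u,u',t)$ and $(a,t,t')$. For these, the formulas give
\[
[u,[u',t]]-[u',[u,t]]=[[u,u'],t],\qquad[a,[t,t']]=[[a,t],t']+[t,[a,t']].
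\]
So $\fg$ is a Lie algebra of class three.

For $b\in(yR)^r$ define a linear map $D_b$ of degree one by
\[
D_bt:=(b_it)_i\in P,\qquad D_bq:=\pi\big(\textstyle\sum_i\sigma(b_i)q_i\big)\in Z,
\]
and by zero on the other summands. The Leibniz rule has a nonzero term only on pairs of the type $(u,t)$. There $D_b[u,t]$ and $[u,D_bt]$ both equal $\pi(\sum_iu_i\sigma(b_it))$. Hence $D_b$ is a derivation.

\begin{lemma}\label{lem:almost}
Each $D_b$ is almost inner.
\end{lemma}

\begin{proof}
Let $x\in\fg$ have components $t$, $u$, $q$ in $T$, $U$, $P$.

Suppose first that $t\notin y^8R$. By~\eqref{eq:chain} there is $u'\in U$ with $[u',t]=D_bt$. Choose $a'\in A$ with $a'(t)=-[u',u]$. Then $[u'+a',x]-D_bx\in Z$. Moreover $[C,x]=\pi(\sigma^2(t)R)=Z$, so $D_bx\in[\fg,x]$.

Now let $t\in y^8R$, so that $D_bx=D_bq\in Z$. If some $u_i\notin y^8R$, then $[P,x]=Z$ and we are done. Otherwise use~\eqref{eq:chain} to write $q_i=f_i\sigma(q_i)$, and put $u'_i:=\sigma(b_i)f_i\in yR$. Then $[u',t]=0$ and $[u',u]=0$, so $[u',x]=[u',q]=D_bx$.
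\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
The commutator $[D_b,D_{b'}]$ vanishes on all summands except $T$, where it is
\[
t\longmapsto\pi\Big(t\sum_i\big(\sigma(b_i)b'_i-\sigma(b'_i)b_i\big)\Big).
\]
Let $\be_1,\dots,\be_r$ be the standard basis of $R^r$. The derivations $D_{y\be_i}$ and $D_{y^2\be_i}$ generate a Heisenberg algebra of dimension $2r+1$. Its center is spanned by the map $\Gamma:t\mapsto\pi(gt)$, where
\[
g=\sigma(y)y^2-\sigma(y)^2y=-y^4(1+y).
\]

Suppose that $\Gamma$ is inner. Since it has degree two, it is then the bracket with an element of $\fg_2$. So there is $c\in R$ with $\pi(gt)=\pi(c\,\sigma^2(t))$ for all $t$. Using both coordinates of $\pi$, we get
\[
\tau(ygt)=\tau\big(yc\,\sigma^2(t)\big)=\tau\big(c\,\sigma^2(\sigma^{-2}(y)t)\big)=\tau\big(\sigma^{-2}(y)gt\big).
\]
The pairing $(f,t)\mapsto\tau(ft)$ is nondegenerate, so $g\,(y-\sigma^{-2}(y))=0$. But $y-\sigma^{-2}(y)$ generates the same ideal as $\sigma^2(y)-y=2y^2+2y^3+y^4$, and this ideal contains $y^4$ in every characteristic. Since $gy^4\ne0$, this is a contradiction.

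Every nonzero ideal of a Heisenberg algebra contains its center. By Lemma~\ref{lem:almost}, the Heisenberg algebra of dimension $2r+1$ therefore embeds in $\Sha(\fg)$.

Finally, write $\fn=V\oplus[\fn,\fn]$. For a linear form $\xi$ on $[\fn,\fn]$, the space $V$ with the form $\xi([\cdot,\cdot])$ embeds isometrically in a symplectic space. This gives a homomorphism from $\fn$ to a Heisenberg algebra that is injective on $V$ modulo the center and equals $\xi$ on $[\fn,\fn]$. Finitely many such maps embed $\fn$ in a direct sum of Heisenberg algebras. The theorem follows because $\Sha(\fg)\oplus\Sha(\fg')$ embeds in $\Sha(\fg\oplus\fg')$.
\end{proof}

\subsection{A condition that forces commutativity}
Over an algebraically closed field, every example must be degenerate in the following sense. Let $S=\operatorname{Sym}(\fg)=k[\fg^*]$, with fraction field $F$. Let $\kappa$ be the alternating $F$-bilinear form on $\fg\otimes F$ with $\kappa(x,x')=[x,x']\in S$ for $x,x'\in\fg$. Let $2d$ be its rank, and let $\Delta_\fg\in S$ be the greatest common divisor of the Pfaffians of the principal $2d\times2d$ submatrices of its matrix in a basis $(x_i)$ of $\fg$. This is the \emph{fundamental semi-invariant} of $\fg$.

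\begin{theorem}\label{thm:cube}
Let $k$ be algebraically closed. If $\Delta_\fg$ is not divisible by the cube of an irreducible polynomial, then $\Sha(\fg)$ is abelian. This applies in particular when the singular elements of $\fg^*$ form a set of codimension at least two.
\end{theorem}

\begin{proof}
Let $D$ be almost inner, and let $\delta$ be the $S$-linear form on $\fg\otimes S$ with $\delta(x)=Dx$. If $\lambda\in\fg^*$ and $\lambda([\fg,x])=0$, then $\lambda(Dx)=0$. So at every point of $\fg^*$, appending $\delta$ to the matrix of $\kappa$ does not raise the rank. Applying the Nullstellensatz to minors, we see that the same holds over the residue field of every prime ideal of $S$. In particular $\delta=\kappa(\varphi,\cdot)$ for some $\varphi=\sum_i\varphi_ix_i\in\fg\otimes F$. Let $D'$ be another almost inner derivation, with corresponding $\delta'$ and $\varphi'$, and put $h:=\kappa(\varphi,\varphi')\in F$.

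We adapt the classical proof that the bracket of two symplectic vector fields is Hamiltonian. Give $F$ the Poisson bracket that extends the bracket of $\fg$, and put $H_f:=\{f,\cdot\}$. The maps $D$ and $D'$ extend to Poisson derivations of $F$, and $D=\sum_i\varphi_iH_{x_i}$, $D'=\sum_i\varphi'_iH_{x_i}$. The one-form $\vartheta:=\sum_i\varphi'_i\,dx_i$ satisfies $\vartheta(H_f)=-D'f$ and $\vartheta(D)=h$. Hence
\[
d\vartheta(H_f,H_{f'})=-\{f,D'f'\}+\{f',D'f\}+D'\{f,f'\}=0.
\]
By $F$-bilinearity, $0=d\vartheta(D,H_f)=-DD'f-\{f,h\}+D'Df$. Thus $[D,D']=H_h$.

We claim that $h\in S$. Let $f\in S$ be irreducible and let $\cO=S_{(f)}$. Over this discrete valuation ring, $\kappa$ is the orthogonal sum of a zero form and of planes $\langle e_j,e'_j\rangle$ with $\kappa(e_j,e'_j)=f^{m_j}$. The sum of the $m_j$ is the multiplicity of $f$ in $\Delta_\fg$, so $m_j\le2$. In this basis,
\[
h=\sum_jf^{-m_j}\big(\delta(e_j)\delta'(e'_j)-\delta(e'_j)\delta'(e_j)\big).
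\]
If $m_j\ge1$, then $e_j$ and $e'_j$ lie in the radical of $\kappa$ modulo $f$. By the first paragraph, $\delta$ and $\delta'$ take values in $f\cO$ on them. So $h\in\cO$ for every $f$, which proves the claim.

For $x\in\fg$, the polynomial $\{h,x\}=[D,D']x$ is linear, so it equals $[h_1,x]$, where $h_1\in\fg$ is the linear part of $h$. Hence $[D,D']$ is inner. For the last assertion, the zeros of $\Delta_\fg$ are singular, so $\Delta_\fg$ is constant in that case.
\end{proof}

\begin{thebibliography}{GSW}

\bibitem[Bu]{Bu} W.~Burnside, \emph{Theory of groups of finite order}, 2nd ed., Cambridge University Press, 1911.

\bibitem[Da]{Da} A.~Davydov, \emph{Bogomolov multiplier, double class-preserving automorphisms, and modular invariants for orbifolds}, J. Math. Phys. \textbf{55} (2014), 092305.

\bibitem[DG]{DG} H.~Dietrich and W.~A. de Graaf, \emph{A computational approach to almost-inner derivations}, J. Symbolic Comput. \textbf{125} (2024).

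\bibitem[DPR]{DPR} R.~Dijkgraaf, V.~Pasquier and P.~Roche, \emph{Quasi Hopf algebras, group cohomology and orbifold models}, Nuclear Phys. B Proc. Suppl. \textbf{18B} (1990), 60--72.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E.~Meir, Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[GSW]{GSW} Y.~Gai, S.~Sch\"afer-Nameki and A.~Warman, \emph{Twin algebras: condensable algebras beyond anyons}, arXiv:2605.31602.

\bibitem[GW]{GW} C.~S. Gordon and E.~N. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. \textbf{19} (1984), 241--256.

\bibitem[GK]{GK} P.~Guillot and C.~Kassel, \emph{Cohomology of invariant Drinfeld twists on group algebras}, Int. Math. Res. Not. (2010), 1894--1939.

\bibitem[KB]{KB} R.~Kobayashi and M.~Barkeshli, \emph{Soft symmetries of topological orders}, arXiv:2501.03314.

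\bibitem[KO]{KO} B.~Kunyavski\u{\i} and V.~Z. Ostapenko, \emph{Tate--Shafarevich groups and algebras}, Internat. J. Algebra Comput. \textbf{33} (2023), 819--836.

\bibitem[LT]{LT} R.~Luo and J.~Tian, \emph{Inequivalent modular tensor categories with identical $S$, $T$ and $W$}, arXiv:2609.33231.

\bibitem[NR]{NR} D.~Nikshych and B.~Riepel, \emph{Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories}, J. Algebra \textbf{411} (2014), 191--214.

\bibitem[Sah]{Sah} C.-H. Sah, \emph{Automorphisms of finite groups}, J. Algebra \textbf{10} (1968), 47--68.

\end{thebibliography}

\end{document}
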